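# Hidden Clique Inference in the Planted Random Field Curie–Weiss Model: a short proof of the minimax rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** He, Liu and Fan gave the minimax sample complexity of testing for, and exactly recovering, a hidden clique in the planted random field Curie–Weiss model. Their diagram has seven phases for testing and three for recovery. We give a short, self-contained proof of the whole diagram. The Gibbs measure is analyzed through one auxiliary variable and one integration by parts, with no asymptotic expansion of integrals. The argument also removes the logarithmic gap left open near and at the critical temperature. Our bounds match for every clique size, and show that the original statement needs correcting in narrow windows next to the phase boundaries.

## 1. Introduction

Fix an inverse temperature $\theta>0$ and a probability measure $\mu$ on $\mathbb R$. For $\sigma\in\{-1,1\}^n$ and $T\subset[n]$, write $M_T=\sum_{i\in T}\sigma_i$. Let $S\subset[n]$ be an unknown set of size $k$. An observation from the planted random field Curie–Weiss (pRFCW) model is produced by drawing fields $\mathbf h\sim\mu^{\otimes n}$ and then spins from
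$$
\mathbb P(\sigma\mid\mathbf h)\propto\exp\Big(\frac{\theta}{2k}M_S^2+\sum_{i=1}^nh_i\sigma_i\Big).\tag{1}
$$
Under the null hypothesis the quadratic term is absent. As in [8], we see $m\ge1$ independent samples $\sigma^{(1)},\dots,\sigma^{(m)}$, each with its own unobserved fields. Their law is $\mathbb P_S$ under the alternative and $\mathbb P_0$ under the null. Limits are taken as $k\to\infty$, with $n$ and $m$ depending on $k$.

**Definition 1.1 (Power and recovery).** The risk of a test $\psi$ is $\mathbb P_0(\psi=1)+\max_S\mathbb P_S(\psi=0)$. A test is *asymptotically powerful* if its risk tends to $0$. All tests are *asymptotically powerless* if the smallest risk tends to $1$. An estimator $\widehat S$ achieves *exact recovery* if $\max_S\mathbb P_S(\widehat S\ne S)\to0$.

### 1.1. Motivations

The rates in [8] are simple, but their derivation is long. It uses multivariate Laplace expansions about random minimizers, linearization of $Z$-estimators, a transfer principle, and steepest descent in three complex variables. Each temperature is treated separately. We show that the rates follow from three facts about the magnetization $M_S$: its tails, its second moment and its mean.

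### 1.2. Contributions

- **Testing.** One lower bound covers the high and critical temperatures. It has no $\log k$ loss, which answers the question in [8, Section 6].
- **Recovery.** The divergence between neighboring cliques is computed in one line. The scan maximizer recovers $S$ exactly, so no screening stage is needed.
- **Boundaries.** We determine the rate at every $k$, including next to the phase boundaries.

*Organization.* Section 2 reviews earlier work. Section 3 states the results for centered fields, and Section 4 treats non-centered fields. Section 5 states the magnetization estimates, and Section 6 discusses the remaining cases. All proofs not given in the text are in the supplement. They use no result from [8].

*Notations.* Positive constants $c,C$ depend only on $(\mu,\theta)$ and may change between lines. Estimates are for large $k$. We write $\|\cdot\|_{\psi_2}$ and $\|\cdot\|_{\psi_1}$ for the sub-Gaussian and sub-exponential norms. Throughout, $h\sim\mu$ and
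$$
s=\mathbb E\operatorname{sech}^2h,\qquad\theta_c=1/s,\qquad\lambda=k^2/n .
$$
The correlation $\mathbb E_S[\sigma_i\sigma_{i'}]$ of two distinct clique spins is denoted by $\rho$.

## 2. Related Work

The problem and its rates are due to He, Liu and Fan [8], and we know of no other proof. From their work we keep the local and global tests, the use of a truncated likelihood, and the family of cliques used in Fano's inequality.

Closest in method is the work of Arias-Castro, Bubeck and Lugosi [3] on Gaussian correlation detection. They analyze the same squared-sum statistics. Their lower bound restricts the Euclidean norm of a latent vector and takes the smaller of two overlap bounds. We follow that plan. Their explicit Gaussian calculation is not available here, because our latent variable depends on the fields. For Ising models without a random field, see [5] on detection and [4] on recovery.

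The auxiliary variable is the classical Hubbard–Stratonovich variable. It is used for Curie–Weiss fluctuations in [6], and with random fields in [2, 10]. Bounding elementary symmetric polynomials through their generating function is also a known device; see Tao [12]. Han and Niles-Weed [7] use such bounds to control $\chi^2$ divergences of exchangeable laws.

## 3. Major Results

In this section the field is centered: $\mathbb E\tanh h=0$. Put
$$
\phi(x,h)=\log\frac{\cosh(x+h)}{\cosh h},\qquad H(x)=\frac{x^2}{2\theta}-\mathbb E\,\phi(x,h).
$$
Up to a rescaling and a constant, $H$ is the function of the same name in [8]. It is real analytic, with $H(0)=H'(0)=0$ and $H''(0)=1/\theta-s$. Since $|\phi(x,h)|\le|x|$, no moment condition on $\mu$ is needed.

**Definition 3.1 (Temperature regimes).**

- *High:* $0$ is the only global minimizer of $H$, and $\theta<\theta_c$.
- *Critical:* $0$ is the only global minimizer, $\theta=\theta_c$, and $h\not\equiv0$.
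- *Low:* $\min H<0$. This includes every $\theta>\theta_c$.

In the first two regimes, define the flatness $\tau$ and the constant $b>0$ by $H'(x)=bx^{2\tau-1}+O(x^{2\tau})$. Thus $\tau=1$ at high temperature and $\tau\ge2$ at the critical temperature. Set
$$
a=k^{-1/(4\tau-2)}\quad\text{(high, critical)},\qquad a=1\quad\text{(low)}.
$$

**Theorem 3.2 (Minimax rates).** *Let*
$$
m_{\rm test}=\begin{cases}\min\Big\{\dfrac{\log n}{a^2},\ 1+\dfrac{n^2}{(ka)^4}\Big\}&\text{(high, critical)},\\[2mm]\log(2+n/k^2)&\text{(low)},\end{cases}
\qquad m_{\rm rec}=\frac{\log n}{a^2}.
$$

1. *All tests are asymptotically powerless if $m=o(m_{\rm test})$. An asymptotically powerful test exists if $m=\omega(m_{\rm test})$. If $ka=\omega(\sqrt n)$, one sample suffices.*
2. *Let $k<n$. If $m=o(m_{\rm rec})$, the worst-case error probability of every estimator tends to $1$. Exact recovery is possible if $m\ge Cm_{\rm rec}$.*

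**Table 1.** The ten phases. Here $k_*=(n^2/\log n)^{\frac{2\tau-1}{8\tau-5}}$.

| Temperature | Clique size | Testing | Exact recovery |
|---|---|---|---|
| High | $k\lesssim k_*$ | $k\log n$ | $k\log n$ |
| High | $k\gtrsim k_*$ | $n^2/k^2$ | same |
| Critical | $k\lesssim k_*$ | $k^{\frac1{2\tau-1}}\log n$ | $k^{\frac1{2\tau-1}}\log n$ |
| Critical | $k_*\lesssim k\lesssim n^{\frac{2\tau-1}{4\tau-3}}$ | $n^2k^{-\frac{2(4\tau-3)}{2\tau-1}}$ | same |
| Critical | $k=\omega(n^{\frac{2\tau-1}{4\tau-3}})$ | $1$ | same |
| Low | $k=o(\sqrt n)$ | $\log(n/k^2)$ | $\log n$ |
| Low | $k\gtrsim\sqrt n$ | $1$ | same |

**Remark 1 (Comparison with [8]).** Theorem 3.2 gives Tables 1 and 2 of [8], with two necessary corrections.

(a) In [8], high temperature means $\theta<\theta_c$, and the proof then takes the minimizer of $H$ to be unique. Uniqueness must be assumed, because the transition can be of first order [1]. For $h=\pm3$ with equal probabilities and $\theta=10<\cosh^23=\theta_c$, we have $H(10)\le5-(7-\log2)<0$. The low-temperature rates then apply. The condition $h\not\equiv0$ at criticality is likewise implicit in [8], whose limit law otherwise degenerates.

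(b) The small-clique lower bounds in [8] are asserted for all $k=o(n^{\frac{4\tau-2}{8\tau-5}})$, and at low temperature for all $k=o(\sqrt n)$. They follow from Theorem 3.2 when $k\lesssim k_*$, respectively $k\le n^{1/2-\varepsilon}$. In the remaining windows they can fail. For example, at high temperature with $k=n^{2/3}/\log\log n$, the rate is $k(\log\log n)^3=o(k\log n)$. Since our bounds match, any rate in those tables that does not follow from Theorem 3.2 is false.

For the global test, an upper bound $O(r)$ has its usual meaning: the risk vanishes when $m/r\to\infty$. For the other procedures a constant multiple of the logarithmic rate suffices. The entries $\Omega(1)$ of [8] hold trivially. Its stronger claim, that one sample is powerless for the largest critical cliques, is contradicted by part 1.

### 3.1. Overview of Techniques

After averaging over the fields, the spins in $S$ are exchangeable. The other spins are independent uniform signs, independent of those in $S$. Under the null, all spins are independent uniform signs.

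*The Auxiliary Variable.* For each sample, take an independent standard normal $Z$ and put
$$
X=\theta M_S/k+\sqrt{\theta/k}\,Z.\tag{2}
$$
Multiplying (1) by the conditional density of $X$ cancels the quadratic term. This has two consequences.

- Given $(\mathbf h,X)$, the clique spins are independent, with probabilities $e^{\sigma_i(X+h_i)}/(2\cosh(X+h_i))$.
- Given $\mathbf h$, the density of $X$ is proportional to $e^{-kH_k(x)}$, where
$$
H_k(x)=\frac{x^2}{2\theta}-\frac1k\sum_{i\in S}\phi(x,h_i).
$$

*Two Overlap Bounds.* The second moment of the likelihood ratio depends only on the marginal law of the $v$ spins shared by two cliques. For $v\lesssim a^{-2}$, we bound its Fourier coefficients using only the tails and the mean of $M_S$. For larger $v$, we truncate $\sum_jX_j^2$ and apply Cauchy–Schwarz. Truncating this sum, rather than each sample, avoids the logarithmic loss.

The next six propositions together give Theorem 3.2. The procedures use
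$$
Q_T=\sum_{j=1}^m\big((M_T^{(j)})^2-|T|\big),\qquad q=\tfrac12mk(k-1)\rho .
$$

### 3.2. High and Critical Temperature

**Proposition 3.3 (Lower bound).** *If $m=o(m_{\rm test})$, all tests are asymptotically powerless.*

**Proposition 3.4 (Upper bounds).** *In all three regimes, the following rejection rules are asymptotically powerful.*

1. *$\max_{|T|=k}Q_T\ge q$, when $m\ge Ca^{-2}\log n$.*
2. *$Q_{[n]}\ge q$, when $m=\omega(1+n^2/(ka)^4)$.*
3. *$|M^{(1)}_{[n]}|\ge(ka\sqrt n)^{1/2}$, when $ka=\omega(\sqrt n)$.*

### 3.3. Low Temperature

**Proposition 3.5 (Lower bound).** *If $\lambda\to0$ and $m\le\frac12\log_2(1/\lambda)$, all tests are asymptotically powerless.*

Let $B_{ii'}$ be the indicator that $\sum_j\sigma_i^{(j)}\sigma_{i'}^{(j)}\ge m\rho/2$, and let $p=\mathbb E_0B_{12}$.

**Proposition 3.6 (Upper bound).** *If $m\to\infty$ and $m\ge C\log(2+1/\lambda)$, the test that rejects when $\sum_{i<i'}(B_{ii'}-p)\ge k^2/4$ is asymptotically powerful.*

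### 3.4. The Exact Recovery

Both statements hold in all three regimes.

**Proposition 3.7 (Lower bound).** *If $k<n$, every estimator satisfies*
$$
\max_S\mathbb P_S(\widehat S\neq S)\ge1-\frac{m\theta\rho+\log2}{\log(n/2)}\ge1-\frac{C(1+ma^2)}{\log n}.
$$

**Proposition 3.8 (Upper bound).** *If $m\ge Ca^{-2}\log n$, then $\widehat S=\arg\max_{|T|=k}Q_T$ achieves exact recovery.*

## 4. Non-centered Random Field

When the mean of $\tanh h$ is known, which is the oracle case of [8], a non-centered field reduces to the low-temperature case.

**Theorem 4.1.** *Suppose $t=\mathbb E\tanh h\ne0$. For every $\theta>0$, Theorem 3.2 holds with $a=1$ and the low-temperature rates.*

## 5. The Limiting Theorem

The following result contains every estimate of the magnetization that we need. Write $M=M_S$ for a single sample.

**Theorem 5.1.**

1. *For a centered field at high or critical temperature,*
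$$
\|M\|_{\psi_2}\le Cka,\qquad\rho\asymp a^2,\qquad|\mathbb EM|\le Cka^{8/5}.\tag{3}
$$
*At the critical temperature, $M/(ka)$ converges in law to $W/\theta$, where $bW^{2\tau-1}\sim N(0,1-s)$.*
2. *For any $\mu$, if $x_0$ is not a global minimizer of $H$, then $\mathbb P(|\theta M/k-x_0|\le\delta)\to0$ for some $\delta>0$.*

Exchangeability gives
$$
\mathbb EM^2=k+k(k-1)\rho.\tag{4}
$$
Part 2 with $x_0=0$ therefore gives $\rho\asymp1$ at low temperature. Since $|M|\le k$, the estimates (3) hold in all three regimes.

## 6. Discussions

*Coexistence.* Apart from $h\equiv0$ with $\theta=1$, Definition 3.1 omits only the case where $0$ and some $x_0\ne0$ both minimize $H$. For a given $\mu$ this happens for at most one $\theta$, because $H(x)$ strictly decreases in $\theta$ when $x\neq0$. Section II.iii of the supplement shows that $\rho\asymp1$ there. The low-temperature rates then hold with the same proofs, though we do not claim the one-sample test.

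*Scope.* Our subject is the minimax diagram. We do not revisit the agnostic tests or the computational results of [8]. We prove only as much of its limit theory as Theorem 5.1 states.

## References

1. A. Aharony. Tricritical points in systems with random fields. *Phys. Rev. B* 18 (1978), 3318–3327.
2. J. M. G. Amaro de Matos and J. F. Perez. Fluctuations in the Curie–Weiss version of the random field Ising model. *J. Stat. Phys.* 62 (1991), 587–608.
3. E. Arias-Castro, S. Bubeck and G. Lugosi. Detecting positive correlations in a multivariate sample. *Bernoulli* 21 (2015), 209–241.
4. Q. Berthet, P. Rigollet and P. Srivastava. Exact recovery in the Ising blockmodel. arXiv:1612.03880.
5. Y. Cao, M. Neykov and H. Liu. High-temperature structure detection in ferromagnets. arXiv:1809.08204.
6. R. S. Ellis and C. M. Newman. Limit theorems for sums of dependent random variables occurring in statistical mechanics. *Z. Wahrsch. Verw. Gebiete* 44 (1978), 117–139.
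7. Y. Han and J. Niles-Weed. Approximate independence of permutation mixtures. arXiv:2408.09341.
8. Y. He, H. Liu and J. Fan. Hidden clique inference in random Ising model I: the planted random field Curie–Weiss model. arXiv:2310.00667.
9. W. Hoeffding. Probability inequalities for sums of bounded random variables. *J. Amer. Statist. Assoc.* 58 (1963), 13–30.
10. Z. Kabluchko and M. Löwe. Propagation of chaos in the random field Curie–Weiss model. arXiv:2312.01866.
11. P. Massart. The tight constant in the Dvoretzky–Kiefer–Wolfowitz inequality. *Ann. Probab.* 18 (1990), 1269–1283.
12. T. Tao. A Maclaurin type inequality. arXiv:2310.05328.
13. R. Vershynin. *High-Dimensional Probability.* Cambridge University Press, 2018.
14. B. Yu. Assouad, Fano, and Le Cam. In *Festschrift for Lucien Le Cam*, Springer, 1997, 423–435.

---

# Supplement

Section I uses Theorem 5.1, which is proved independently in Section II.i. The classical inequalities we cite are stated in Section III.

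## I. Proof of Results in Section 3

### I.i. Proof of Proposition 3.3

**1. Reduction to the overlap.** Choose $K\to\infty$ slowly enough that $Km=o(m_{\rm test})$. Let $X_j$ be the variable (2) for sample $j$, and let
$$
G=\Big\{\sum_{j=1}^mX_j^2\le Kma^2\Big\}.
$$
By (2) and (3), $\mathbb EX_j^2\le Ca^2$. Hence $\mathbb P_S(G)\to1$.

Let $L_S=d\mathbb P_S/d\mathbb P_0$, and let $\widetilde L_S\le L_S$ be the density of the spins under the subprobability measure $\mathbb P_S(\,\cdot\,\cap G)$. Let $L$ and $\widetilde L$ be their averages over $S$. Every test has risk at least $1-\frac12\mathbb E_0|L-1|$. Since $\widetilde L\le L$ and $\mathbb E_0\widetilde L\to1$, it suffices to prove $\mathbb E_0\widetilde L^2\le1+o(1)$.

The function $\widetilde L_S$ depends only on the spins in $S$ and is symmetric in those sites. Let $I=S\cap S'$ and $v=|I|$. Under $\mathbb P_0$, given the spins in $I$, the variables $\widetilde L_S$ and $\widetilde L_{S'}$ are independent. Their common conditional mean is the density $\widetilde L_I$ of the truncated marginal on $I$. Therefore
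$$
\mathbb E_0\widetilde L^2=\mathbb EA_V,\qquad A_v:=\mathbb E_0\widetilde L_I^2,\tag{5}
$$
where $V$ is the overlap of two independent uniform $k$-sets. From $\mathbb E\binom V\ell\le\binom k\ell(k/n)^\ell\le\lambda^\ell/\ell!$ we get
$$
\mathbb P(V=v)\le(e\lambda/v)^v\quad(v\ge1),\qquad\mathbb Ez^V\le e^{\lambda z}\quad(z\ge1).\tag{6}
$$

**2. A bound for every overlap.** For $x\in\mathbb R^m$ and an array of signs $w$ indexed by $I\times[m]$, put
$$
p_x(w)=\prod_{i\in I}\prod_{j=1}^m\frac{\exp\big(w_{ij}(x_j+h_i^{(j)})\big)}{2\cosh(x_j+h_i^{(j)})}.
$$
The truncated marginal gives $w$ the mass $\mathbb E[\mathbf 1_Gp_X(w)]$. The null gives it the mass $\mathbb E[p_0(w)]$. By Cauchy–Schwarz,
$$
A_v=\sum_w\frac{(\mathbb E[\mathbf 1_Gp_X(w)])^2}{\mathbb E[p_0(w)]}
\le\mathbb E\Big[\mathbf 1_G\sum_w\frac{p_X(w)^2}{p_0(w)}\Big]
=\mathbb E\Big[\mathbf 1_G\prod_{i,j}\frac{\cosh(h_i^{(j)}+2X_j)\cosh h_i^{(j)}}{\cosh^2(h_i^{(j)}+X_j)}\Big].
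$$
Since $(\log\cosh)''\le1$, each factor is at most $e^{X_j^2}$. Thus
$$
A_v\le\exp(Kma^2v).\tag{7}
$$

**3. A bound for small overlaps.** Let $\gamma_\ell$ be the expected product of $\ell$ distinct clique spins. Dropping the truncation and using Parseval's identity,
$$
A_v\le\Big(1+\sum_{\ell=1}^v\binom v\ell\gamma_\ell^2\Big)^m .
$$
For complex $z$ and a sign $\sigma_i$, we have $|1+z\sigma_i|^2\le\exp(2\sigma_i\operatorname{Re}z+|z|^2)$. By (3) and $ka^2\ge1$,
$$
\Big|\sum_{\ell=0}^k\binom k\ell\gamma_\ell z^\ell\Big|=\Big|\mathbb E\prod_{i\in S}(1+z\sigma_i)\Big|\le\mathbb E\,e^{M\operatorname{Re}z+k|z|^2/2}\le2e^{Ck^2a^2|z|^2}.
$$
Apply Cauchy's estimate on the circle $|z|=\sqrt\ell/(ka)$ and use $\binom k\ell\ge(k/\ell)^\ell$. This gives $|\gamma_\ell|\le(Ca\sqrt\ell)^\ell$. With $\binom v\ell\le(ev/\ell)^\ell$, we obtain
$$
\binom v\ell\gamma_\ell^2\le(Cva^2)^\ell .
$$
If $va^2\le c$ for a small constant $c$, the terms with $\ell\ge2$ sum to at most $Cv^2a^4$. By (3), the term $\ell=1$ satisfies
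$$
v\gamma_1^2\le Cva^{16/5}\le C(v^2a^4+a^{12/5}).
$$
Use these estimates when $va^2\le c$, and (7) otherwise. For all $v$,
$$
A_v\le\exp\big(u\,[a^{2/5}+v\min(va^2,1)]\big),\qquad u:=CKma^2 .\tag{8}
$$

**4. Summation.** The choice of $K$ gives
$$
u=o(\log n),\qquad u\lambda^2a^2\to0 .
$$
By passing to subsequences, we may treat two cases separately.

If $k\le n^{1/3}$, then (6) and (7) give $\mathbb EA_V\le\exp(\lambda e^u)\to1$.

If $k>n^{1/3}$, then $u=o(\log(1/a))$, so $ua^\varepsilon\to0$ for each $\varepsilon>0$. Put $v_0=e^3\lambda+a^{-1/2}$. Since $uv_0^2a^2\to0$, (8) gives $A_v\le1+o(1)$ uniformly over $v\le v_0$. For $v>v_0$, we claim that
$$
u\min(va^2,1)\le\log(v/\lambda)-2.\tag{9}
$$
The right side exceeds $1$, so we may assume that the left side does too. Then $u>1$, which forces $\lambda a\le1$, and also $v>1/(ua^2)$. Hence
$$
\log(v/\lambda)\ge\log(1/a)-\log u\ge u+2,
$$
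which proves (9). By (6), (8) and (9),
$$
\sum_{v>v_0}\mathbb P(V=v)A_v\le e^{ua^{2/5}}\sum_{v>v_0}e^{-v}\to0 .
$$
Thus $\mathbb EA_V\le1+o(1)$. ∎

### I.ii. Proof of Proposition 3.4

By (3), $q\asymp mk^2a^2\ge mk$. For $T\supset S$, we have $\mathbb E_SQ_T=2q$ and $\operatorname{Var}_SQ_T\le Cm(|T|^2+k^4a^4)$. Chebyshev's inequality gives
$$
\mathbb P_S(Q_T<q)\le\frac Cm\Big(1+\frac{|T|^2}{(ka)^4}\Big).\tag{10}
$$

1. With $T=S$, (10) bounds the type II error by $C/m$. Under the null, each $Q_T$ with $|T|=k$ is a sum of $m$ independent centered terms of $\psi_1$-norm at most $Ck$. By Bernstein's inequality and a union bound, the type I error is at most $2n^k\exp(-cmka^2)\to0$.

2. Use (10) with $T=[n]$. Under the null, $Q_{[n]}$ is centered with variance at most $2mn^2$, so Chebyshev's inequality applies again.

3. The threshold is $\omega(\sqrt n)$ and $o(ka)$. Under the null, $M_{[n]}=O_p(\sqrt n)$. Under the alternative, $M_{[n]}=M_S+O_p(\sqrt n)$. The condition $ka=\omega(\sqrt n)$ excludes high temperature. In the other regimes, Theorem 5.1 gives $\mathbb P(|M_S|\le\varepsilon_kka)\to0$ whenever $\varepsilon_k\to0$. ∎

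### I.iii. Proof of Propositions 3.5 and 3.6

For the lower bound, use (5) without truncation. Any probability density with respect to the uniform measure on $2^{vm}$ points has second moment at most $2^{vm}$. By (6),
$$
\mathbb E_0L^2\le\exp(\lambda2^m)\le\exp(\sqrt\lambda)\to1 .
$$

For the upper bound, call a pair of sites *inner* if it lies in $S$, and *outer* otherwise. Under the null, all pairs count as outer. Recall that $\rho\asymp1$. By Hoeffding's inequality, an outer pair has $\mathbb P(B_{ii'}=1)=p\le e^{-m\rho^2/8}$, and an inner pair has $\mathbb P(B_{ii'}=0)\le e^{-m\rho^2/8}$. By Markov's inequality, the inner pairs contribute $(1-o_p(1))k^2/2$ under the alternative.

The indicators of two distinct outer pairs are independent if one pair has an endpoint that lies neither in $S$ nor in the other pair. The only exceptions have the form $\{i,l\},\{i',l\}$ with $i,i'\in S$ and $l\notin S$. Each covariance is at most $p$. Under either hypothesis, the outer contribution is therefore centered, with variance at most
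$$
(n^2+nk^2)p\le k^4(2+1/\lambda)^2e^{-m\rho^2/8}=o(k^4).
$$
Chebyshev's inequality finishes the proof. ∎

### I.iv. Proof of Proposition 3.7

Consider the $k$-sets containing $[k-1]$, or else the $k$-subsets of $[k+1]$. One of these families has more than $n/2$ members. In either family, any two members differ by a single swap.

For two such sets $S,S'$, the log-likelihood ratio of one copy of $(\mathbf h,\sigma)$ is
$$
\frac\theta{2k}(M_S^2-M_{S'}^2)-\log\mathcal Z_S+\log\mathcal Z_{S'},\qquad\mathcal Z_S=\mathbb E_0\big[e^{\theta M_S^2/2k}\mid\mathbf h\big].
$$
The variables $\log\mathcal Z_S$ and $\log\mathcal Z_{S'}$ are bounded and have the same law. The Kullback–Leibler divergence is therefore
$$
\frac\theta{2k}\mathbb E_S[M_S^2-M_{S'}^2]=\frac\theta{2k}\big(k(k-1)-(k-1)(k-2)\big)\rho\le\theta\rho.\tag{11}
$$
Discarding $\mathbf h$ cannot increase it. Apply Fano's inequality to the $m$ samples, and use $\rho\le Ca^2$. ∎

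### I.v. Proof of Proposition 3.8

By (10), $Q_S\ge q$ with probability tending to one. Condition on values $M_j=M_S^{(j)}$, $j\le m$, for which this holds. The samples remain independent, and in each of them the clique spins are in uniformly random order. All probabilities below are conditional.

Fix a $k$-set $T$ with $|T\setminus S|=d\ge1$. Only pairs in $T\cap S$ contribute to the mean of $Q_T$, so
$$
\mathbb EQ_T=\frac{(k-d)(k-d-1)}{k(k-1)}Q_S\le\Big(1-\frac dk\Big)Q_S .
$$
Write $M_T^{(j)}=(1-d/k)M_j+N_j$. Then $N_j$ is a sum of $d$ independent uniform signs, minus an independent centered sum of $d$ draws without replacement from $S$. Hoeffding's inequality gives $\mathbb Ee^{rN_j}\le e^{dr^2}$. Moreover,
$$
Q_T-\mathbb EQ_T=2\Big(1-\frac dk\Big)\sum_jM_jN_j+\sum_j(N_j^2-\mathbb EN_j^2).
$$
If $Q_T\ge Q_S$, one of these two terms is at least $dQ_S/(2k)$.

Since $Q_S\ge q\ge cmk$, we have $\sum_jM_j^2=Q_S+mk\le CQ_S$. The first term is thus sub-Gaussian with variance proxy $CdQ_S$. It reaches that level with probability at most $\exp(-cdQ_S/k^2)$.

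The summands of the second term have $\psi_1$-norm at most $Cd$. By Bernstein's inequality, the corresponding probability is at most $2\exp(-cQ_S/k)\le2\exp(-cdQ_S/k^2)$.

For each $d$ there are at most $n^{2d}$ sets $T$, and $Q_S/k^2\ge cma^2$. The conditional error probability is therefore at most
$$
3\sum_{d\ge1}\big(n^2e^{-cma^2}\big)^d\to0.\qquad∎
$$

## II. Proof of Results in Sections 4–6

### II.i. Proof of Theorem 5.1

Let $F$ be the distribution function of $\mu$, and let $F_k$ be the empirical distribution function of $(h_i)_{i\in S}$. Put $D=2\sqrt k\,\|F_k-F\|_\infty$. The Dvoretzky–Kiefer–Wolfowitz inequality gives $\|D\|_{\psi_2}\le C$.

The functions $\tanh$ and $\operatorname{sech}^2$ both have total variation $2$. Integrating their translates against $F_k-F$ gives, for all $x$,
$$
|H_k'(x)-H'(x)|\le\frac D{\sqrt k},\qquad|H_k''(x)-H''(x)|\le\frac D{\sqrt k},\qquad|H_k(x)-H(x)|\le\frac{D|x|}{\sqrt k}.\tag{12}
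$$
The last bound follows from the first because $H_k(0)=H(0)=0$. We prove part 1 in four steps and then part 2. Put $Y=X/a$.

**1. Tails.** We have $H(x)\le Cx^{2\tau}$ on $[-1,1]$. Also $H(x)\ge c\min(x^2,x^{2\tau})$ on $\mathbb R$, because $H$ is positive away from $0$ and grows quadratically.

Let $\Lambda=a\sqrt k=ka^{2\tau}\ge1$. By (12),
$$
kH_k(ay)\le\Lambda(C+D)\quad(|y|\le1),\qquad kH_k(ay)\ge\Lambda(cy^2-D|y|)\quad(|y|\ge1).
$$
The first inequality bounds the normalizing constant from below. So for $|y|\ge1$, the density of $Y$ given $\mathbf h$ is at most
$$
\exp\big(\Lambda(C+2D|y|-cy^2)\big).
$$
This is at most $e^{-cy^2/2}$ once $|y|\ge C_1(1+D)$, for a large constant $C_1$. Hence
$$
\mathbb P(|Y|>r)\le\mathbb P\big(C_1(1+D)>r\big)+\int_{|y|>r}e^{-cy^2/2}\,dy ,
$$
and $\|Y\|_{\psi_2}\le C$. Since $\theta M/k=\mathbb E[X\mid\sigma]$, Jensen's inequality gives $\|M\|_{\psi_2}\le Cka$.

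**2. An approximate equation for $Y$.** Put
$$
\xi=-\sqrt k\,H_k'(0)=\frac1{\sqrt k}\sum_{i\in S}\tanh h_i,\qquad\eta=\sqrt k\,H_k'(X).
$$
The second bound in (12) gives $|\sqrt kH'(X)-\xi-\eta|\le D|X|$. All derivatives of $H$ of order at least two are bounded, so $|H'(x)-bx^{2\tau-1}|\le Cx^{2\tau}$ on $\mathbb R$. Using $\sqrt k\,a^{2\tau-1}=1$ and Step 1,
$$
bY^{2\tau-1}=\xi+\eta+R,\qquad\mathbb ER^2\le Ca^2.\tag{13}
$$
Integration by parts against $e^{-kH_k}$, followed by (12), gives
$$
\mathbb E[\eta\mid\mathbf h]=0,\qquad\mathbb E\eta^2=\mathbb EH_k''(X)=\mathbb EH''(X)+O(k^{-1/2}).\tag{14}
$$
Also $\mathbb E\xi=0$ and $\mathbb E\xi^2=1-s$. Finally, by (2),
$$
\mathbb EM=\frac{ka}\theta\,\mathbb EY,\qquad\mathbb EM^2=\frac{k^2a^2}{\theta^2}\,\mathbb EY^2-\frac k\theta.\tag{15}
$$

**3. High temperature.** Here $\tau=1$, $ka^2=1$ and $b=1/\theta-s$. By (14), $\mathbb E\xi\eta=0$ and $\mathbb E\eta^2\to b$. So (13) gives $\mathbb EY=O(a)$ and $\mathbb EY^2\to(1-s+b)/b^2$. By (15), $|\mathbb EM|\le Cka^2$ and
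$$
\frac{\mathbb EM^2}k\to\frac{1-\theta s^2}{(1-\theta s)^2}=1+\frac{\theta s(2-s-\theta s)}{(1-\theta s)^2}>1 .
$$
Then (4) gives $\rho\asymp1/k=a^2$.

**4. Critical temperature.** Now $|H''(x)|\le Cx^2$ and $k^{-1/2}\le a^2$, so (14) gives $\mathbb E\eta^2\le Ca^2$. By Chebyshev's inequality,
$$
\mathbb P(|\eta+R|>a^{2/3})\le Ca^{2/3}.
$$
Apply the Berry–Esseen theorem to $\xi$, whose variance $1-s$ is positive. Since $y\mapsto by^{2\tau-1}$ is an increasing bijection, (13) yields
$$
\sup_y|\mathbb P(Y\le y)-\mathbb P(W\le y)|\le Ca^{2/3}.\tag{16}
$$
As $k^{-1/2}=o(a)$, this and (2) give the stated limit law. Step 1 supplies uniform integrability, so $\mathbb EY^2\to\mathbb EW^2>0$. Then (15) and (4) give $\rho\asymp a^2$.

For the mean, write $\mathbb EY=\int_0^\infty[\mathbb P(Y>y)-\mathbb P(Y<-y)]\,dy$. The law of $W$ is symmetric, so the integrand is $O(a^{2/3})$ by (16). Splitting the integral at $r=a^{-1/15}$,
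$$
|\mathbb EY|\le Cra^{2/3}+r^{-9}\,\mathbb EY^{10}\le Ca^{3/5}.
$$
By (15), $|\mathbb EM|\le Cka^{8/5}$. This proves part 1.

**5. Proof of part 2.** Choose $\delta,\varepsilon>0$ and a bounded open interval $J$ with $\inf_{|x-x_0|\le2\delta}H\ge\sup_JH+\varepsilon$. The event $D\le k^{1/4}$ has probability tending to one. On it, (12) gives
$$
\mathbb P(|X-x_0|\le2\delta\mid\mathbf h)\le\frac{4\delta}{|J|}\exp(-k\varepsilon+Ck^{3/4})\to0 .
$$
By (2), $X-\theta M/k\to0$ in probability. ∎

### II.ii. Proof of Theorem 4.1

The null is still a product measure, so (5) holds without truncation, now with $A_v\le(2/(1-|t|))^{vm}$. The left side of (11) is at most $2\theta$, since $|M_S^2-M_{S'}^2|\le4k$. Both lower bounds follow as before.

For the upper bounds, independently keep each spin with probability $1/(1+|t|)$, and otherwise replace it by $-\operatorname{sign}t$. The new spin has conditional mean $(\sigma_i-t)/(1+|t|)$. Thus the new spins are exchangeable on $S$, and are independent uniform signs off $S$ and under the null. Their clique sum $M'$ satisfies
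$$
\frac{M'}k=\frac{M/k-t}{1+|t|}+o_p(1).
$$
Since $\tanh$ is strictly increasing, $H'(\theta t)=t-\mathbb E\tanh(\theta t+h)\ne0$. Theorem 5.1(2), with $x_0=\theta t$, shows that $|M'|\ge ck$ with probability tending to one. The low-temperature upper bounds used no other properties, so they apply to the new spins. ∎

### II.iii. The coexistence case

Suppose $H(x_0)=\min H=0$ for some $x_0\ne0$. This cannot happen when $h\equiv0$, so the centered field $h$ is not constant. Since $\phi(x_0,\cdot)$ is bounded and strictly monotone, $\sqrt kH_k(x_0)$ has a nondegenerate centered normal limit.

For a large constant $C_2$, with probability at least $c$ we therefore have both $kH_k(x_0)\le-\sqrt k$ and $D\le C_2$. On this event, $kH_k\le-\sqrt k+C$ within distance $1/k$ of $x_0$. By (12), $kH_k\ge-\sqrt k/2$ on $|x|\le1/(2C_2)$. Comparing the two masses gives $\mathbb P(|X|>1/(2C_2))\ge c/2$. By (2) and (4), $\rho\asymp1$. ∎

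## III. Additional Standard Arguments

We use the usual properties of the $\psi_1$ and $\psi_2$ norms [13, Chapter 2], and the following classical results.

- **Dvoretzky–Kiefer–Wolfowitz [11].** For $k$ i.i.d. samples from any $F$, $\mathbb P(\sqrt k\|F_k-F\|_\infty>r)\le2e^{-2r^2}$.
- **Berry–Esseen [13, Theorem 2.1.3].** The standardized sum of $k$ i.i.d. copies of a fixed bounded, nonconstant variable is within $O(k^{-1/2})$ of the standard normal law in Kolmogorov distance.
- **Hoeffding [9].** If $N$ is a sum of $d$ independent $\pm1$ variables, or of $d$ draws without replacement from a list of signs, then $\mathbb Ee^{r(N-\mathbb EN)}\le e^{dr^2/2}$ for all real $r$.
- **Bernstein [13, Theorem 2.8.1].** A sum of $m$ independent centered variables with $\psi_1$-norms at most $\beta$ is at least $r>0$ with probability at most $2\exp\big(-c\min\{r^2/(m\beta^2),\,r/\beta\}\big)$.
- **Fano [14].** Given $N\ge2$ laws with pairwise Kullback–Leibler divergences at most $\beta$, every estimator of the index has worst-case error probability at least $1-(\beta+\log2)/\log N$.
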